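\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\nr}{\mathrm N}
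\newcommand{\fin}{\mathrm{fin}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\AL}{\mathrm{AL}}
\newcommand{\ADL}{\mathrm{ADL}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Averages of central $L$-values and derivatives]
{Averages of central $L$-values and derivatives of Hilbert newforms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Sugiyama and Tsuzuki for averages of
central values and central derivatives of $L$-functions of Hilbert newforms.
Both are read off from one shifted average, and no regular orbital integral is
evaluated. The proof covers all even weights at least $4$ and gives a smaller
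error term. As an application, we recover in a stronger form their theorems on
newforms with non-vanishing $L$-values and large Hecke fields.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the paper \cite{ST} of Sugiyama and Tsuzuki. Their notation is
kept where possible; a list is found at the end of this section.

Fix a totally real field $F$, an even weight $l=(l_v)_{v\in\Sigma_\infty}$ with all
$l_v\ge4$, and a non-trivial quadratic idele class character $\eta$ of conductor
$\ff$. For an ideal $\fn$ prime to $\ff$, let $\Pi^*_{\rm cus}(l,\fn)$ be the set of
cuspidal representations of $\mathrm{PGL}(2,\A)$ of weight $l$ and conductor $\fn$.
The root numbers of any $\pi$ in this set satisfy the standard relation
\begin{equation}\label{sign}
\e(1/2,\pi)\,\e(1/2,\pi\otimes\eta)=s(\fn),\qquad
s(\fn):=\eta_\infty(-1)\,\tilde\eta(\fn).
\end{equation}

\subsection{}
For an ideal $\fa=\prod_v\fp_v^{n_v}$ prime to $\fn\ff$, consider the entire function
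\[
A(\fn,\fa;z)=\frac{C_l}{\nr(\fn)}\sum_{\pi\in\Pi^*_{\rm cus}(l,\fn)}
\frac{L(1/2,\pi)\,L(1/2+z,\pi\otimes\eta)}{L^{S_\pi}(1,\pi;\Ad)}\,\lambda_\pi(\fa),
\]
where $C_l=\prod_{v\in\Sigma_\infty}C_{l_v}$ and $C_k=2\pi(k-2)!/\{(k/2-1)!\}^2$.
The average $\AL^*(\fn;\alpha_\fa)$ of \cite{ST} is $A(\fn,\fa;0)$. The average
$\ADL^*_-(\fn;\alpha_\fa)$ is the part of $A'(\fn,\fa;0)$ coming from those $\pi$
with $\e(1/2,\pi\otimes\eta)=-1$. When $s(\fn)=-1$ it is all of $A'(\fn,\fa;0)$,
because \eqref{sign} forces $L(1/2,\pi)=0$ for the other $\pi$.

Let $\fa^\pm_\eta$ be the part of $\fa$ composed of the primes with
$\tilde\eta(\fp)=\pm1$. Let $d_1$ be the divisor function and $\delta_\square$ the
indicator function of square ideals. Put
\begin{gather*}
\nu(\fn)=\prod_{\fp_v^3\mid\fn}(1-q_v^{-2})\prod_{v\in S_2(\fn)}\Bigl(1-\frac1{q_v^2-q_v}\Bigr),
\qquad
X(\fn)=\sum_{v\in S(\fn)}\Bigl(\frac{\log q_v}{q_v}+\frac{\log q_v}{(q_v-1)^2}\Bigr),\\
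\mathfrak C(l)=\sum_{v\in\Sigma_\infty}\Bigl(\sum_{k=1}^{l_v/2-1}\frac1k
-\frac{\log\pi+C_{\rm Euler}}2-\delta(\eta_v(-1)=-1)\log2\Bigr).
\end{gather*}

\begin{thm}\label{T1}
Suppose $\tilde\eta(\fp)=-1$ for every prime $\fp\mid\fn$, and let $\e>0$.
If $s(\fn)=1$, then
\[
\AL^*(\fn;\alpha_\fa)=4D_F^{3/2}L_\fin(1,\eta)\,\nu(\fn)\,\nr(\fa)^{-1/2}
\delta_\square(\fa^-_\eta)d_1(\fa^+_\eta)
+O\bigl(\nr(\fa)^{1/2+\e}\nr(\fn)^{-1+\e}\bigr).
\]
If $s(\fn)=-1$, then
\begin{align*}
\ADL^*_-(\fn;\alpha_\fa)={}&4D_F^{3/2}L_\fin(1,\eta)\,\nu(\fn)\,\nr(\fa)^{-1/2}d_1(\fa^+_\eta)
\biggl\{\delta_\square(\fa^-_\eta)\Bigl(\log\bigl(\sqrt{\nr(\fn)/\nr(\fa)}\,\nr(\ff)D_F\bigr)\\
&\quad+\sum_{\fp_v^3\mid\fn}\frac{\log q_v}{q_v^2-1}
+\sum_{v\in S_2(\fn)}\frac{\log q_v}{q_v^2-q_v-1}+\frac{L'}L(1,\eta)+\mathfrak C(l)\Bigr)\\
&\quad+\sum_{v\in S(\fa^-_\eta)}\delta_\square(\fa^-_\eta\fp_v^{-1})
\log\bigl(q_v^{(n_v+1)/2}\bigr)\biggr\}\\
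&+O\bigl(\nr(\fa)^{-1/2}d_1(\fa^+_\eta)\delta_\square(\fa^-_\eta)X(\fn)
+\nr(\fa)^{1/2+\e}\nr(\fn)^{-1+\e}\bigr).
\end{align*}
The implied constants depend only on $F$, $l$, $\eta$ and $\e$.
\end{thm}

This contains the main theorem \cite[Theorem 1]{ST}, which assumes $l_v\ge6$ and has
the larger error $\nr(\fa)^{c+2+\e}\nr(\fn)^{-\min(c,1)+\e}$, with
$c=(\min_v l_v/2-1)/[F:\Q]$. One misprint has been corrected: the exponent
$(n_v+1)/2$ appears as $n_v+\frac12$ in the arXiv version of \cite{ST}. The
computation in the last lemma of \cite[\S5]{ST} also gives $(n_v+1)/2$.

We deduce Theorem \ref{T1} from a formula for $A(\fn,\fa;z)$ in which the primes of
$\fn$ need not be inert. Put $Y_v=\tilde\eta(\fp_v)q_v^{-z}$, and
\[
\cL(z)=2D_F^{3/2}L_\fin(1+z,\eta)\prod_{v\in\Sigma_\infty}
\frac{\Gamma(l_v/2+z)}{(2\pi)^z\,\Gamma(l_v/2)},\qquad
\sigma_\fa(z)=\prod_{v\in S(\fa)}q_v^{-n_v/2}\sum_{j=0}^{n_v}Y_v^j .
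\]
Let $\nu_\fn(z)=\prod_{v\in S(\fn)}\nu_{v,\ord_v(\fn)}(z)$, where, with $q=q_v$ and $Y=Y_v$,
\[
\nu_{v,1}(z)=\frac{q^2+Y}{(q+1)(q+Y)},\qquad
\nu_{v,n}(z)=\Bigl(1-\frac{\kappa_n}q\Bigr)\Bigl(1-\frac Yq\Bigr)\quad(n\ge2).
\]
Here $\kappa_2=(1-q^{-2})^{-1}$, and $\kappa_n=1$ for $n\ge3$. Finally set
\[
M(z)=\cL(z)\,\sigma_\fa(z)\,\nu_\fn(z),\qquad
\chi_\fn(z)=s(\fn)\,\{\nr(\fn\ff^2)D_F^2\}^{-z}.
\]

\begin{thm}\label{T2}
For each $\e>0$ there is $\rho>0$ such that, whenever $\fn,\fa,\ff$ are pairwise
coprime and $|z|\le\rho$,
\[
A(\fn,\fa;z)=M(z)+\chi_\fn(z)M(-z)+O\bigl(\nr(\fa)^{1/2+\e}\nr(\fn)^{-1+\e}\bigr).
\]
\end{thm}

\subsection{}
Serre \cite{Serre} proved that the largest degree of a Hecke field of level $N$ tends
to infinity with $N$. Royer \cite{Royer} obtained the lower bound $\sqrt{\log\log N}$
together with non-vanishing of $L$-values, and \cite[Theorems 3 and 4]{ST} carry his
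argument over to Hilbert modular forms. For elliptic modular forms, with no condition on
$L$-values, Bettin, Perret-Gentil and Radziwi\l\l\ \cite{BPR} reached $\log\log N$ by
finding a small non-zero Hecke eigenvalue. Their idea and Theorem \ref{T2} give the
following. For parallel weight, the Hecke field $\Q(\pi)$ is generated by the numbers
$q_v^{1/2}\lambda_v(\pi)$, $v\notin S(\fn)$.

\begin{thm}\label{T3}
Suppose $l_v=k\ge4$ for all $v$. Let $S$ be a finite set of finite places prime to
$\ff$, let $J_v\subset(-2,2)$ $(v\in S)$ be intervals of positive length, and let
$\fq$ be a prime outside $S\cup S(\ff)$. Let $\fn$ be prime to $S$ and to $\fq\ff$,
with $\nr(\fn)$ sufficiently large in terms of these data.
\begin{itemize}
\item[(1)] If $s(\fn)=1$, there is $\pi\in\Pi^*_{\rm cus}(l,\fn)$ with
$L(1/2,\pi)L(1/2,\pi\otimes\eta)\ne0$ and
\begin{equation}\label{concl}
\lambda_v(\pi)\in J_v\quad(v\in S),\qquad
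[\Q(\pi):\Q]\ge\frac{\log\log\nr(\fn)}{5\log(4\nr(\fq)^{k-1})}.
\end{equation}
\item[(2)] If $s(\fn)=-1$, and if $L(1/2,\pi)L'(1/2,\pi\otimes\eta)\ge0$ for all
$\pi\in\Pi^*_{\rm cus}(l,\fn)$, there is $\pi\in\Pi^*_{\rm cus}(l,\fn)$ with
$\e(1/2,\pi\otimes\eta)=-1$, $L(1/2,\pi)L'(1/2,\pi\otimes\eta)\ne0$ and \eqref{concl}.
\end{itemize}
\end{thm}

By \eqref{sign}, the hypothesis in (2) follows from the non-negativity assumed in
\cite[Theorem 4]{ST}. So Theorem \ref{T3} contains \cite[Theorems 3 and 4]{ST}, and the
bound on $\sum_{v\in S(\fn)}q_v^{-1}\log q_v$ required in the latter is not needed.

\subsection{}
We now explain the plan and the origin of the ideas. As in Ramakrishnan--Rogawski
\cite{RR}, the kernel function attached to a discrete series matrix coefficient is
integrated over two copies of the split torus; see \cite{FW} for non-split tori.
The spectral side is computed in \S2 and the geometric side in \S3. In \S4 the
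remaining old forms are removed and Theorems \ref{T2} and \ref{T1} are proved.
Theorem \ref{T3} is proved in \S5. Two proofs are postponed to \S6, and \S7 contains
a lattice point estimate.

Averaging over one torus first, and twisting by a unipotent element, are as in
\cite{ST0,ST}. The closest later work is that of Wei, Yang and Zhao \cite{WYZ} on the
average of $L(1/2,\pi)^2\lambda_\pi(\fa)$ in prime level. They also use complex shifts
and Poisson summation on the Borel subgroup, and they obtain an error term of the same
shape as ours by expressing the regular orbital integrals through Legendre functions.
Our projector to new vectors is Nelson's \cite{Nelson} for conductor exponent at least
$3$, and we adapt it to exponent $2$. For exponent $1$ we expand the weight of an old
form in Hecke eigenvalues, following Iwaniec, Luo and Sarnak \cite{ILS}.

The proof is short for three reasons.
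\begin{itemize}
\item Cauchy's estimate supplies the derivative. Hence there is no second trace formula,
no local integral with a logarithmic weight, and no renormalized Green function.
\item The regular orbits are bounded by absolute values, using only the divisor bound,
the inequality of arithmetic and geometric means, and the pigeonhole principle.
No hypergeometric or Legendre function occurs.
\item Old forms are removed exactly, for every $z$. One $2\times2$ Gram matrix and one
identity between idempotents replace the orthogonal bases of old forms, the
$\mathcal N$-transform and the estimates of its error terms in \cite{ST}.
\end{itemize}
No result of \cite{ST0,ST} is used. The facts on automorphic forms needed for
Theorems \ref{T1} and \ref{T2} are \eqref{sign} and the standard ones stated in \S2.1.

\medskip\noindent{\bf Notation}:
\begin{itemize}
\item $\delta(\mathrm P)$ is the truth value of $\mathrm P$. Implied constants may depend on
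$F,l,\eta$ and on the small parameters $\e,\rho$. We freely use
$d_1(\fm)\ll\nr(\fm)^\e$ and $C^{\#S(\fm)}\ll_C\nr(\fm)^\e$.
\item $\fo$, $D_F$, $\A$, $\Sigma_\infty$: the integers, absolute discriminant, adeles and real
places of $F$. At a finite place, $\fp_v$, $\varpi_v$, $q_v$, $\partial_v$ are the prime, a
uniformizer, the residue cardinality and a generator of the different.
\item $S(\fm)$: the places dividing $\fm$; $S_k(\fm)$: those with $\ord_v(\fm)=k$;
$\iota(\fm)=\nr(\fm)\prod_{v\in S(\fm)}(1+q_v^{-1})$.
\item $\tilde\eta$: the ideal character of $\eta$. For $v\in S(\ff)$ we put
$\tilde\eta(\fp_v)=0$, so that $Y_v=0$.
\item $\ff_\pi$: the conductor of $\pi$; $S_\pi=\{v:\fp_v^2\mid\ff_\pi\}$;
$\lambda_v(\pi)$: the trace of the Satake parameter;
$\lambda_\pi(\fa)=\prod_vX_{n_v}(\lambda_v(\pi))$, where
$\sum_{n\ge0}X_n(x)u^n=(1-xu+u^2)^{-1}$.
\item $L$-functions and $\zeta_F=\prod_v\zeta_v$ are complete unless marked ``fin'', with
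$\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$.
The superscript $S_\pi$ omits the factors in $S_\pi$.
\item $G=\mathrm{PGL}(2)$; $H$ and $B$: the diagonal and upper triangular subgroups of $G(F)$;
$\ba(y)=\mat y001$, $\bn(x)=\mat1x01$, $w=\mat0{-1}10$.
\item $\bK_v[i,j]$ $(0\le i\le j)$: the image in $G(F_v)$ of the group of $\mat abcd$ with
$a,d\in\fo_v$, $b\in\fp_v^{-i}$, $c\in\fp_v^j$ and unit determinant. Thus
$\bK_v[0,n]=\bK_0(\fp_v^n)$, and $\bK_v=\bK_v[0,0]$ is maximal compact.
\item $\psi$: the standard character of $F\backslash\A$, with $\psi_v(x)=e^{2\pi ix}$ at real
places. Additive measures are self-dual, and $\vol(\fo_v^\times)=\vol(\bK_v)=1$. At real
places, $d^\times y=dy/|y|$ and $dg=y^{-2}dx\,dy\,dk$ for $g=\bn(x)\ba(y)k$, where
$y\in\R^\times$ and $dk$ is the probability measure on the rotations.
\end{itemize}

\section{The shifted average: the spectral side}

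\subsection{}
We use the following standard facts. Here $\pi$ is cuspidal of weight $l$.

\smallskip\noindent
(F1) \emph{New vectors} \cite{Cas,JL}. Let $W_v$ be the new vector in the Kirillov model of
$\pi_v$. At a real place, $W_v(y)=2y^{l_v/2}e^{-2\pi y}\delta(y>0)$. At a finite place, $W_v$
is $\fo_v^\times$-invariant and supported in $\partial_v^{-1}\fo_v$, and
$\sum_jW_v(\partial_v^{-1}\varpi_v^j)q_v^{-jz}=L(1/2+z,\pi_v)$. The vectors
$\pi_v(\ba(\varpi_v^{-j}))W_v$ with $0\le j\le n-\ord_v(\ff_\pi)$ form a basis of the
$\bK_v[0,n]$-fixed vectors. Let $\varphi_\pi$ be the cusp form corresponding to $\otimes_vW_v$.

\smallskip\noindent
(F2) \emph{The Rankin--Selberg formula} (\cite{Wald}; see \cite[\S2]{CST}). In our measures,
$G(F)\backslash G(\A)$ has volume $2D_F^{3/2}\zeta_F(2)$ and
\[
\frac{\|\varphi_\pi\|^2}{\vol(G(F)\backslash G(\A))}
=\frac{L(1,\pi;\Ad)}{D_F^{1/2}\zeta_F(2)}
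\prod_v\frac{\zeta_v(2)\int|W_v(y)|^2\,d^\times y}{\zeta_v(1)L(1,\pi_v;\Ad)}.
\]
By (F1), the factor at $v$ is $2^{1-l_v}$ if $v$ is real. It is $1$, $(1+q_v^{-1})^{-1}$ or
$(1+q_v^{-1})^{-1}L(1,\pi_v;\Ad)^{-1}$ according as $\ord_v(\ff_\pi)$ is $0$, $1$ or at least $2$. Thus
\begin{equation}\label{norm}
\|\varphi_\pi\|^2=2D_F\Bigl\{\prod_{v\in\Sigma_\infty}2^{1-l_v}\Bigr\}
\frac{\nr(\ff_\pi)}{\iota(\ff_\pi)}\,L^{S_\pi}(1,\pi;\Ad).
\end{equation}

\smallskip\noindent
(F3) \emph{The reproducing kernel} (\cite{KL}; see also \cite[\S2.1]{WYZ}). At real places put
\[
f_v(g)=\frac{l_v-1}{4\pi}\,\frac{2^{l_v}(\det g)^{l_v/2}\,\delta(\det g>0)}{(a+d-i(b-c))^{l_v}},
\qquad g=\mat abcd .
\]
Let $f_\fin$ be a compactly supported, bi-$\bK_0(\fm)$-invariant function on $G(\A_\fin)$ with
$f_\fin(g^{-1})=f_\fin(g)$, and let $f=f_\fin\prod_{v\in\Sigma_\infty}f_v$. Then
\[
K(g,g'):=\sum_{\gamma\in G(F)}f(g'^{-1}\gamma g)
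=\sum_\varphi(R(f_\fin)\varphi)(g)\,\overline{\varphi(g')} .
\]
The first sum converges absolutely and locally uniformly. The second is over an orthonormal
basis of the finite-dimensional space of holomorphic cusp forms of weight $l$ and level $\fm$,
and $R$ denotes right convolution.

\smallskip\noindent
(F4) \emph{Bounds}. We have $\lambda_v(\pi)\in[-2,2]$ by \cite{Bla}. By the convexity bound,
$L(1/2,\pi)$ and $L(1/2+z,\pi\otimes\eta)$ are $O(\nr(\ff_\pi)^{1/2})$ for $|z|\le1/10$.

\subsection{}
Fix a finite place and drop it from the notation. Let
$e_{i,j}=\iota(\fp^{j-i})\one_{\bK[i,j]}$; it acts as the orthogonal projection to the
$\bK[i,j]$-fixed vectors. With products denoting convolution, put
\[
p_1=e_{0,1},\qquad p_n=e_{0,n}-e_{1,n-1}-\kappa_n\,(e_{0,n-1}-e_{1,n})^2\quad(n\ge2).
\]
The involution $w\ba(\varpi^n)$ conjugates $\bK[i,j]$ to $\bK[n-j,n-i]$, so conjugation by it
fixes $p_n$. For $g=\mat abcd$ write $\xi(g)=bc/\det g$. The next lemma is proved in \S6.1.

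\begin{lem}\label{proj}
Let $n\ge2$.
\begin{itemize}
\item[(1)] The operator $\pi_v(p_n)$ is the orthogonal projection to the line of $W_v$ if
$\ord_v(\ff_\pi)=n$, and is zero otherwise.
\item[(2)] As functions of $x$,
\begin{align*}
\int p_n(\ba(y)\bn(x))\,d^\times y&=\iota(\fp^n)(1-\kappa_nq^{-1})\,(\one_{\fo}-q^{-1}\one_{\fp^{-1}}),\\
\int p_n(\ba(y)w\bn(x))\,d^\times y&=\delta(n=2)\,(q-1)^{-1}(\one_{\fp^{-1}}-q\one_{\fo}).
\end{align*}
\item[(3)] The function $p_n$ is supported in $\bK[1,n-1]$, and
$|p_n(g)|\le6\sum_{j=0}^nq^j\,\delta(\xi(g)\in\fp^j)$.
\end{itemize}
\end{lem}

For $n=1$, the two integrals are plainly $\iota(\fp)\one_\fo$ and $0$, and the inequality in (3)
still holds.

Let $T_m$ be $q^{-m/2}$ times the indicator function of the image in $G(F_v)$ of the integral
matrices whose determinant has valuation $m$. This is the Hecke operator with eigenvalue
$X_m(\lambda_v(\pi))$.

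From now on $\fm,\fb,\ff$ are pairwise coprime. At finite places we choose
\[
f_v=p_{\ord_v(\fm)}\quad(v\in S(\fm)),\qquad f_v=T_{\ord_v(\fb)}\quad(v\notin S(\fm)).
\]

\subsection{}
Let $x_\eta$ be the adele with components $\varpi_v^{-\ord_v(\ff)}$ at $v\in S(\ff)$ and $0$
elsewhere, and put $h=\bn(x_\eta)$. Suppose $V=\prod_vV_v$ is a function on $\A^\times$ such that
$V_v$ is supported on $t>0$ at real places, and is $\fo_v^\times$-invariant and supported in
$\partial_v^{-1}\fo_v$ at finite places. Then, in the range of absolute convergence,
\begin{multline}\label{tate}
\int_{F^\times\backslash\A^\times}\sum_{\alpha\in F^\times}V(\alpha t)\psi(\alpha tx_\eta)\,\eta(t)|t|^z\,d^\times t\\
=\cG D_F^{z}\prod_{v\in\Sigma_\infty}\int_0^\infty V_v(t)t^z\,d^\times t\
\prod_{v<\infty}\sum_{j\ge0}V_v(\partial_v^{-1}\varpi_v^j)Y_v^j ,
\end{multline}
where $\cG=\prod_{v<\infty}\int_{\partial_v^{-1}\fo_v^\times}\psi_v(tx_{\eta,v})\eta_v(t)\,d^\times t$
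is a non-zero product of Gauss sums. Indeed, the integral unfolds to an Euler product, and at
$v\in S(\ff)$ the Gauss sums with $j>0$ vanish. Define
\begin{gather*}
\Delta(z)=\frac{\cG D_F^{z-1}}{2C_l}\prod_{v\in\Sigma_\infty}2^{l_v-1},\\
J_{\fm,\fb}(z)=\Delta(z)^{-1}\iint_{(F^\times\backslash\A^\times)^2}
K(\ba(t)h,\ba(y))\,\eta(t)|t|^z\,d^\times y\,d^\times t .
\end{gather*}
The integral converges for all $z$, by (F3) and the rapid decay of cusp forms.

\begin{prop}\label{spec}
We have
\[
J_{\fm,\fb}(z)=C_l\sum_\pi\frac{\iota(\ff_\pi)}{\nr(\ff_\pi)}\,
\frac{L(1/2,\pi)L(1/2+z,\pi\otimes\eta)}{L^{S_\pi}(1,\pi;\Ad)}\,\lambda_\pi(\fb)
\prod_{v\in S(\fm\ff_\pi^{-1})}\tau_v(\pi,z),
\]
where $\pi$ has weight $l$, the ideal $\fm\ff_\pi^{-1}$ is a product of distinct primes from
$S_1(\fm)$, and
\begin{equation}\label{tau}
\tau_v(\pi,z)=(1+Y_v)(1+q_v^{-1})\sum_{j\ge0}(-q_v^{-1/2})^j\lambda_\pi(\fp_v^j).
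\end{equation}
Moreover, $J_{\fm,\fb}(z)\ll\nr(\fm)^3\nr(\fb)^{1/8}$ for $|z|\le1/10$.
\end{prop}

\begin{proof}
By Lemma \ref{proj}(1), only the stated $\pi$ contribute to $K$. The two periods of
$\varphi_\pi$ are $\cG D_F^zL(1/2+z,\pi\otimes\eta)$, by \eqref{tate}, and the real number
$L(1/2,\pi)$. With \eqref{norm}, this gives the terms with $\ff_\pi=\fm$.

At a place $v\in S(\fm\ff_\pi^{-1})$, the line of $W_v$ is replaced by the plane with basis
$W_v$, $\pi_v(\ba(\varpi_v^{-1}))W_v$. Relative to $W_v$, the two periods take the values
$(1,Y_v)$ and $(1,1)$ on this basis, and the Gram matrix is $\mat1QQ1$. Computing
$\langle\pi_v(T_1)W_v,W_v\rangle$ gives $q_v^{-1/2}(q_v+1)Q=\lambda_v(\pi)$. So the term is
multiplied by
\[
(1,Y_v)\mat1QQ1^{-1}{}^t(1,1)=\frac{1+Y_v}{1+Q}
=\frac{(1+Y_v)(1+q_v^{-1})}{1+\lambda_v(\pi)q_v^{-1/2}+q_v^{-1}}=\tau_v(\pi,z).
\]

For the last assertion, apply (F3) to
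$f_\fin=\iota(\fm)\one_{\bK_0(\fm)}\le\iota(\fm)\one_{\bK_0(\fo)}$. It gives
$\sum_\pi|\varphi_\pi(g)|^2\|\varphi_\pi\|^{-2}\ll\iota(\fm)$ for $g$ in a fixed compact set.
Take $g=\bn(x)\ba(\partial^{-1})$, where $\partial=(\partial_v)_{v<\infty}$, and integrate over
$x\in F\backslash\A$. The first Fourier coefficient is a non-zero constant independent of $\pi$,
so Bessel's inequality yields $\sum_\pi\|\varphi_\pi\|^{-2}\ll\iota(\fm)$. Now use \eqref{norm} and
(F4), which also gives $|\lambda_\pi(\fb)|\le d_1(\fb)$ and $\prod_v\tau_v\ll\nr(\fm)^{1/2}$.
\end{proof}

\section{The shifted average: the geometric side}
Put $\Psi(g)=\int_{\A^\times}f(\ba(y)g)\,d^\times y=\prod_v\Psi_v(g_v)$. For a union $\cC$ of
$H$-double cosets in $G(F)$, define
\begin{gather*}
P_\cC(t)=\sum_{\gamma\in H\backslash\cC}\Psi(\gamma\ba(t)h),\qquad
I(\cC;z)=\Delta(z)^{-1}\int_{F^\times\backslash\A^\times}P_\cC(t)\,\eta(t)|t|^z\,d^\times t .
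\end{gather*}
The last integral is an iterated one: first over the compact set $|t|=r$, and then over $r>0$.

The sets $B$, $wBw$, $wB$, $Bw$ are defined by $c=0$, $b=0$, $a=0$, $d=0$ respectively. The first
two meet in $H$, the last two meet in $wH$, and there are no other overlaps. Both $P_H$ and
$P_{wH}$ are constant, and $\eta$ is non-trivial on the ideles of norm one. Hence
$I(H;z)=I(wH;z)=0$. Writing $G_\reg$ for the set where $abcd\ne0$ and unfolding the $y$-integral,
we get
\begin{equation}\label{geom}
J_{\fm,\fb}(z)=I(B;z)+I(wBw;z)+I(wB;z)+I(Bw;z)+I(G_\reg;z),\qquad|z|\le1/10.
\end{equation}
The proofs below show that the five integrals converge. They also show that the sums $P_\cC(t)$
formed with $|f|$ are finite for almost all $t$, which justifies the unfolding.

\begin{lem}\label{sym}
We have $I(w\cC w;z)=\chi_\fm(z)\,I(\cC;-z)$.
\end{lem}

\begin{proof}
Let $\beta$ be the idele with $\beta_v=\varpi_v^{\ord_v(\fm)}$ for $v\in S(\fm)$,
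$\beta_v=-\varpi_v^{2\ord_v(\ff)}$ for $v\in S(\ff)$, and $\beta_v=1$ otherwise. We claim that
\[
\Psi(wgw\ba(\beta)h)=\Psi(gh).
\]
For $v\notin S(\ff)$, this holds because $f_v$ is invariant under conjugation by the involution
$w\ba(\beta_v)=\ba(\beta_v^{-1})w$, which normalizes the diagonal torus. For $v\in S(\ff)$, the
function $\Psi_v$ is left $w$-invariant and right $\bK_v$-invariant, and
$h_v^{-1}w\ba(\beta_v)h_v=\mat10{-x_{\eta,v}^{-1}}{-1}\in\bK_v$.

Taking $g=\gamma\ba(t)$ gives $P_{w\cC w}(\beta/t)=P_\cC(t)$, and likewise for $|f|$. It remains
to note that $\eta(\beta)|\beta|^z\Delta(-z)/\Delta(z)=\chi_\fm(z)$, since
$\prod_{v\in S(\ff)}\eta_v(-1)=\eta_\infty(-1)$.
\end{proof}

\begin{lem}\label{unip}
For $|z|\le1/10$ we have $I(wB;z)\ll4^{\#S(\fm)}$ and
\[
I(B;z)=U_{\fm,\fb}(z):=\iota(\fm)\,\cL(z)\,\sigma_\fb(z)\prod_{\fp_v^2\mid\fm}\nu_{v,\ord_v(\fm)}(z).
\]
\end{lem}

\begin{proof}
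Put $\Phi(x)=\Psi(\bn(x))$, so that $P_B(t)=\sum_{x\in F}\Phi(x/t+x_\eta)$. At a real place,
Euler's beta and gamma integrals give
\begin{align*}
\Phi_v(x)&=\frac{l_v-1}{4\pi}\int_0^\infty\frac{2^{l_v}y^{l_v/2}\,d^\times y}{(1+y(1-ix))^{l_v}}
=\frac{2^{l_v-1}}{C_{l_v}}(1-ix)^{-l_v/2}\\
&=\frac{2^{l_v-1}}{C_{l_v}\Gamma_{\mathbb C}(l_v/2)}\int_0^\infty W_v(t)e^{2\pi ixt}\,d^\times t .
\end{align*}
As $|1+y(1-ix)|^2\ge1+y^2(1+x^2)$, the first integral is $O((1+x^2)^{-1})$ even with absolute
values inside. At a finite place with $f_v=T_m$, the matrix $\ba(y)\bn(x)$ lies in the support
exactly when $x\in\fp_v^{-j}$ and $\ord_v(y)=2j-m$ for some $0\le j\le m$. Therefore
\[
\Phi_v=q_v^{-m/2}\sum_{j=0}^m\one_{\fp_v^{-j}} .
\]
For $v\in S(\fm)$, the function $\Phi_v$ is given in \S2.2.

Let $\hat\Phi(t)=\int_\A\Phi(x)\psi(-xt)\,dx$ and $V(t)=|t|\hat\Phi(t)$. The formulas above show
that $\hat\Phi(0)=0$ and that Poisson summation applies. It gives
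\[
P_B(t)=\sum_{\alpha\in F^\times}V(\alpha t)\psi(\alpha tx_\eta).
\]
So we may use \eqref{tate} for $\Re z>0$. A real place contributes
$2^{l_v-1}C_{l_v}^{-1}\Gamma_{\mathbb C}(l_v/2+z)/\Gamma_{\mathbb C}(l_v/2)$. At a finite place, a
term $\one_{\fp_v^{-j}}$ of $\Phi_v$ has Fourier transform
$q_v^j|\partial_v|^{1/2}\one_{\partial_v^{-1}\fp_v^j}$, and contributes
$|\partial_v|^{-1/2}Y_v^j(1-Y_v/q_v)^{-1}$. Multiplying the factors, we get
$I(B;z)=U_{\fm,\fb}(z)$ for $\Re z>0$.

The function $\Delta(z)U_{\fm,\fb}(z)$ is holomorphic for $\Re z\ge-1$ and decays rapidly in
vertical strips. Apply Mellin inversion and move the line to $\Re z=-1$. This shows that the
integral of $P_B\eta$ over $|t|=r$ is $O_{\fm,\fb}(r)$. Hence $I(B;z)$ converges for $\Re z>-1$,
and the identity persists there by analytic continuation.

The same argument applies to $wB$, with $\Psi(w\bn(x))$ in place of $\Phi(x)$. For
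$v\notin S(\fm)$ we have $f_v(wg)=\pm f_v(g)$, so the local factor changes at most by a sign. For
$v\in S(\fm)$, by \S2.2, the factor multiplying $|\partial_v|^{-1/2}(1-Y_v/q_v)^{-1}$ is now $0$ or
$(Y_v-q_v)/(q_v-1)$. Its absolute value is at most $4$, and $\cL(z)\sigma_\fb(z)\ll1$.
\end{proof}

The regular term is estimated in \S6.2, with the following result.

\begin{prop}\label{regular}
Let $|z|\le\rho\le1/10$. Then $I(G_\reg;z)$ converges absolutely, even with $|f|$ in place of $f$,
and is $O(\nr(\fb)^{1/2}\nr(\fb\fm)^{9\rho})$.
\end{prop}

\subsection{The approximate trace formula}
Define $E_{\fm,\fb}$ by
\begin{equation}\label{ATF}
J_{\fm,\fb}(z)=U_{\fm,\fb}(z)+\chi_\fm(z)\,U_{\fm,\fb}(-z)+E_{\fm,\fb}(z).
\end{equation}
For $|z|\le\rho\le1/10$ we then have
\begin{equation}\label{E}
E_{\fm,\fb}(z)\ll\min\bigl\{\nr(\fb)^{1/2}\nr(\fb\fm)^{9\rho},\ \nr(\fm)^3\nr(\fb)^{1/8}\bigr\}.
\end{equation}
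The first bound follows from \eqref{geom}, Lemmas \ref{sym} and \ref{unip}, and Proposition
\ref{regular}. The second holds for each of the other three terms of \eqref{ATF}, by Proposition
\ref{spec} and the definition of $U_{\fm,\fb}$.

\section{Removal of the remaining old forms}

\subsection{The proof of Theorem \ref{T2}}
Let $\fr$ run over the products of distinct primes from $S_1(\fn)$, and $\fl$ over the integral
ideals with $S(\fl)\subset S(\fr)$. Put
\[
c(\fr,\fl)=(-1)^{\#S(\fr)}\prod_{v\in S(\fr)}(1+Y_v)(1+q_v^{-1})(-q_v^{-1/2})^{\ord_v(\fl)} .
\]
We claim that
\begin{equation}\label{sieve}
\iota(\fn)\,A(\fn,\fa;z)=\sum_{\fr,\fl}c(\fr,\fl)\,J_{\fn\fr^{-1},\fa\fl}(z).
\end{equation}
Insert Proposition \ref{spec}; the sum converges absolutely by (F4). A representation $\pi$
occurring on the right does so for exactly those $\fr$ which divide $\fn\ff_\pi^{-1}$. By
\eqref{tau}, the sum over $\fl$ multiplies its term by $\prod_{v\in S(\fr)}(-\tau_v)$. The sum over
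$\fr$ then produces $\prod_{v\in S(\fn\ff_\pi^{-1})}(\tau_v-\tau_v)=\delta(\ff_\pi=\fn)$. This proves
\eqref{sieve}.

Now substitute \eqref{ATF} in \eqref{sieve}. The sums of the two main terms factor over the places,
and only the places $v\in S_1(\fn)$ need attention. For the first main term, the factor at such a
place is
\[
q+1-(1+Y)(1+q^{-1})\sum_{j\ge0}(-q^{-1})^j\sum_{i=0}^jY^i
=q+1-\frac{1+Y}{1+Y/q}=(q+1)\,\nu_{v,1}(z).
\]
For the second, $\chi_\fm(z)$ contains a factor $Y$ when $v\in S(\fm)$, and we obtain
\[
(q+1)Y-\frac{1+Y}{1+Y^{-1}/q}=(q+1)\,Y\,\nu_{v,1}(-z).
\]
So the main terms add up to $\iota(\fn)\{M(z)+\chi_\fn(z)M(-z)\}$.

For the error, use the first bound of \eqref{E} when $\nr(\fl)\le\nr(\fn)^{12}$. Otherwise use the
second, which is then at most $\nr(\fa)^{1/8}\nr(\fl)^{3/8}$. In both cases,
\[
E_{\fn\fr^{-1},\fa\fl}(z)\ll\nr(\fa)^{1/2}\,\nr(\fa\fn)^{129\rho}\,\nr(\fl)^{1/2-\rho}.
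\]
Moreover $c(\fr,\fl)\ll\nr(\fn)^{2\rho}\nr(\fl)^{-1/2}$, and
\[
\sum_{\fr,\fl}\nr(\fl)^{-\rho}=\prod_{v\in S_1(\fn)}\{1+(1-q_v^{-\rho})^{-1}\}\ll\nr(\fn)^\rho .
\]
The total error is therefore $O(\nr(\fa)^{1/2}\nr(\fa\fn)^{132\rho})$. Divide by
$\iota(\fn)\ge\nr(\fn)$ and take $\rho=\min(\e/132,1/10)$. \qed

\subsection{The proof of Theorem \ref{T1}}
The error term in Theorem \ref{T2} is holomorphic on $|z|\le\rho$. By Cauchy's estimate, its
derivative at $0$ obeys the same bound. Hence, up to $O(\nr(\fa)^{1/2+\e}\nr(\fn)^{-1+\e})$, we have
\begin{equation}\label{val}
A(\fn,\fa;0)=2\cL(0)\nu_\fn(0)\,\sigma_\fa(0)
\end{equation}
if $s(\fn)=1$, and
\begin{equation}\label{der}
A'(\fn,\fa;0)=2\cL(0)\nu_\fn(0)\Bigl\{\sigma_\fa'(0)+\sigma_\fa(0)
\Bigl(\log\bigl(\sqrt{\nr(\fn)}\,\nr(\ff)D_F\bigr)+\frac{\cL'}{\cL}(0)+\frac{\nu_\fn'}{\nu_\fn}(0)\Bigr)\Bigr\}
\end{equation}
if $s(\fn)=-1$. It remains to evaluate the terms.

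First, $2\cL(0)=4D_F^{3/2}L_\fin(1,\eta)$. The values of $\Gamma'/\Gamma$ at $1/2$, $1$ and $l_v/2$ give
\[
\frac{\cL'}{\cL}(0)=\frac{L_\fin'}{L_\fin}(1,\eta)
+\sum_{v\in\Sigma_\infty}\Bigl(\frac{\Gamma'}\Gamma(l_v/2)-\log2\pi\Bigr)
=\frac{L'}L(1,\eta)+\mathfrak C(l).
\]

Next, the value and the derivative of $\sum_{j=0}^nY^j$ at $z=0$ are as follows:
\[
\begin{array}{l|c|c}
 &\text{value}&\text{derivative}\\ \hline
\tilde\eta(\fp)=1& n+1&-\frac n2(n+1)\log q\\[2pt]
\tilde\eta(\fp)=-1,\ n\text{ even}&1&-\frac n2\log q\\[2pt]
\tilde\eta(\fp)=-1,\ n\text{ odd}&0&\frac{n+1}2\log q
\end{array}
\]
Therefore $\sigma_\fa(0)=\nr(\fa)^{-1/2}d_1(\fa^+_\eta)\delta_\square(\fa^-_\eta)$, and
\[
\sigma_\fa'(0)=-\sigma_\fa(0)\log\sqrt{\nr(\fa)}+\nr(\fa)^{-1/2}d_1(\fa^+_\eta)
\sum_{v\in S(\fa^-_\eta)}\delta_\square(\fa^-_\eta\fp_v^{-1})\,\frac{n_v+1}2\log q_v .
\]

Finally, at $z=0$ we have $Y=\pm1$. The logarithmic derivative of $\nu_{v,n}$ is
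$Y\{(q+Y)^{-1}-(q^2+Y)^{-1}\}\log q$ for $n=1$, and $Y(q-Y)^{-1}\log q$ for $n\ge2$. Also
$\nu_{v,n}(0)\ge1/6$. Thus, for every $\fn$,
\begin{equation}\label{nu}
\frac{\nu_\fn'}{\nu_\fn}(0)\ll X(\fn),\qquad\nu_\fn(0)\ge6^{-\#S(\fn)}.
\end{equation}
If all primes of $\fn$ are inert, then $\nu_{v,n}(0)$ equals $1$, $1-(q^2-q)^{-1}$ or $1-q^{-2}$
according as $n=1$, $n=2$ or $n\ge3$. So $\nu_\fn(0)=\nu(\fn)\le1$. The two sums over primes of $\fn$
displayed in Theorem \ref{T1} are also $O(X(\fn))$, so they may replace $(\nu_\fn'/\nu_\fn)(0)$ in
\eqref{der} within the stated error. \qed

\section{A lower bound for the degree of Hecke fields}
We need two more known results. First, $L(1/2,\pi)\ge0$ for every cuspidal representation of $G(\A)$,
in particular for $\pi\otimes\eta$ as well as $\pi$ \cite{Guo}. Second, in parallel weight $k$, the number
$\nr(\fq)^{(k-1)/2}\lambda_\fq(\pi)$ is an algebraic integer, and its conjugates are the corresponding
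numbers for representations of the same weight and level \cite[\S2]{Shi}. In this section, constants
may depend on $S$, $\{J_v\}$ and $\fq$, and $\nr(\fn)\to\infty$.

\subsection{}
Put $T=S\cup\{\fq\}$. For $x\in[-2,2]^T$ and $S(\fa)\subset T$, let $X_\fa(x)=\prod_{v\in T}X_{n_v}(x_v)$.
These polynomials are orthonormal for the product $\mu^{\rm ST}$ of the measures
$(2\pi)^{-1}\sqrt{4-x_v^2}\,dx_v$. The generating function of the $X_n$ gives
\[
m(x;z):=\sum_\fa\sigma_\fa(z)X_\fa(x)
=\prod_{v\in T}\frac{1-Y_v/q_v}{(1-x_vq_v^{-1/2}+q_v^{-1})(1-x_vY_vq_v^{-1/2}+Y_v^2q_v^{-1})}.
\]
Hence $\sigma_\fa(z)=\int X_\fa(x)\,m(x;z)\,d\mu^{\rm ST}$. The function $m(x;0)$ is continuous and
positive, and $d\mu=m(x;0)\,d\mu^{\rm ST}$ is a product of probability measures.

Divide \eqref{val} by $2\cL(0)\nu_\fn(0)$, or \eqref{der} by $\cL(0)\nu_\fn(0)\log\nr(\fn)$. For every
$Q>1$ we have $X(\fn)\le O_Q(1)+3Q^{-1}\log\nr(\fn)$, so $X(\fn)=o(\log\nr(\fn))$. By \eqref{nu}, we obtain
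in both cases
\begin{equation}\label{equi}
\sum_{\pi\in\Pi^*_{\rm cus}(l,\fn)}\omega(\pi)\lambda_\pi(\fa)
=\int X_\fa\,(1+\theta_\fn)\,d\mu+O\bigl(\nr(\fa)\nr(\fn)^{-1/2}\bigr).
\end{equation}
Here the function $\theta_\fn(x)$ is independent of $\fa$ and tends to $0$ uniformly. The weight
$\omega(\pi)$ is a positive multiple of $L(1/2,\pi)L(1/2,\pi\otimes\eta)$ in case (1), and of
$L(1/2,\pi)L'(1/2,\pi\otimes\eta)$ in case (2). Thus $\omega(\pi)\ge0$.

\subsection{The proof of Theorem \ref{T3}}
By the Weierstrass approximation theorem, there is a real polynomial $R$ in $(x_v)_{v\in S}$ with
$\mu(R)>0$ and $R\le0$ on $[-2,2]^S-\prod_vJ_v$. Put $r=\lfloor\sqrt{\log\nr(\fn)}\rfloor$ and
\[
g(x)=x_\fq^2(1-x_\fq^2/4)^r,\qquad P(x)=g(x)\,\{R(x)-r^{1/2}x_\fq^2\}.
\]
The factor $(1-x_\fq^2/4)^r$ is at most $e^{-rx_\fq^2/4}$, and is at least $3/4$ for $|x_\fq|\le r^{-1/2}$.
Hence $\mu(g)\gg r^{-3/2}$ and $\mu(x_\fq^2g)\ll r^{-5/2}$, so that
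\[
\int P\,(1+\theta_\fn)\,d\mu=\mu(g)\{\mu(R)+o(1)\}\gg r^{-3/2}.
\]
The expansion of $P$ in the $X_\fa$ has $O(r)$ terms, with $\nr(\fa)\ll\nr(\fq)^{2r}$ and with
coefficients at most $\max|P|\ll r^{1/2}$. So the errors in \eqref{equi} add up to
$O(\nr(\fn)^{-1/2+o(1)})$. It follows that some $\pi$ has $\omega(\pi)>0$ and
$P((\lambda_v(\pi))_{v\in T})>0$.

For this $\pi$ the required $L$-values are non-zero, and in case (2) the assertion on the root number
follows from \eqref{sign}. The positivity of $P$ forces $\lambda_v(\pi)\in J_v$ for $v\in S$, and
\[
0<\lambda_\fq(\pi)^2\ll(\log\nr(\fn))^{-1/4}.
\]
We conclude as in \cite[Proposition 1]{BPR}. The number $\nr(\fq)^{k-1}\lambda_\fq(\pi)^2$ is a non-zero
algebraic integer of $\Q(\pi)$, and by (F4) its conjugates lie in $[0,4\nr(\fq)^{k-1}]$. Its norm is at
least $1$, so
\[
1\le\lambda_\fq(\pi)^2\,\bigl(4\nr(\fq)^{k-1}\bigr)^{[\Q(\pi):\Q]} .
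\]
Taking logarithms gives \eqref{concl}. \qed

\section{The local projector and the regular term}

\subsection{The proof of Lemma \ref{proj}}
Write $e=e_{0,n}$, $e'=e_{0,n-1}$, $e''=e_{1,n}$ and $e^\circ=e_{1,n-1}$. The groups $\bK[0,n-1]$ and
$\bK[1,n]$ meet in $\bK[0,n]$. Their product is the set of $\mat abcd\in\bK[1,n-1]$ with $a$ a unit, as
one sees by factoring into a lower and an upper triangular matrix. Since
$\iota(\fp^{n-1})^2/\iota(\fp^n)=q^{-2}\iota(\fp^n)$, we get
\begin{equation}\label{prod}
e'e''=q^{-2}\iota(\fp^n)\,\delta(a\in\fo^\times)\one_{\bK[1,n-1]},\qquad
e''e'=q^{-2}\iota(\fp^n)\,\delta(d\in\fo^\times)\one_{\bK[1,n-1]} .
\end{equation}
Thus $p_n=e-e^\circ-\kappa_n(e'+e''-e'e''-e''e')$ is explicit. As $\xi(g)\in\fp^{j-i}$ on $\bK[i,j]$,
assertion (3) follows.

For (2), the first integral equals
\[
\iota(\fp^n)\one_\fo-\iota(\fp^{n-2})\one_{\fp^{-1}}
-\kappa_n\iota(\fp^n)\{q^{-1}\one_\fo+(q^{-1}-2q^{-2})\one_{\fp^{-1}}\}.
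\]
This is the stated function, because $\iota(\fp^{n-2})/\iota(\fp^n)=(1-\kappa_n)q^{-1}+\kappa_nq^{-2}$.
In the second integral the matrix is $\mat0{-y}1x$. It lies in $\bK[1,n-1]$ exactly when $n=2$,
$\ord(y)=-2$ and $x\in\fp^{-1}$, and then $d=\varpi x$. Only $e^\circ$ and $e''e'$ contribute, and they
give $-\one_{\fp^{-1}}+\frac q{q-1}(\one_{\fp^{-1}}-\one_\fo)$, as stated.

For (1), we first show that
\begin{equation}\label{angle}
e'e''e'=e^\circ+(1-\kappa_n^{-1})(e'-e^\circ).
\end{equation}
If $n\ge3$, then $e'e''=e^\circ$ by \eqref{prod}, and \eqref{angle} follows. If $n=2$, the group
$\bK[1,1]$ consists of two $\bK[0,1]$-double cosets, and $e'e''e'$ has total mass $1$. Hence
$e'e''e'=e^\circ+u(e'-e^\circ)$ for some $u$. Evaluating at the identity gives
$1+uq=(e'e''e')(1)=(e'e'')(1)=1+q^{-1}$. So $u=q^{-2}=1-\kappa_2^{-1}$.

By \eqref{angle}, we have $p_ne'=e'-e^\circ-\kappa_n(e'-e'e''e')=0$. Conjugating by $w\ba(\varpi^n)$ gives
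$p_ne''=0$. If $\ord_v(\ff_\pi)<n$, then by (F1) the image of $\pi_v(e)$ is the sum of the images of
$\pi_v(e')$ and $\pi_v(e'')$. Hence $\pi_v(p_n)=\pi_v(p_ne)=0$. If $\ord_v(\ff_\pi)\ge n$, then $e'$, $e''$
and $e^\circ$ act by zero, and $\pi_v(p_n)=\pi_v(e)$. This proves (1). \qed

\subsection{The proof of Proposition \ref{regular}}
Each element of $G_\reg$ can be written uniquely as
\[
g_\xi(y,t)=\ba(y)\mat{1+\xi}\xi11\ba(t),\qquad y,t\in F^\times,\quad\xi\in F-\{0,-1\}.
\]
After unfolding, it therefore suffices to bound
\begin{equation}\label{orb}
\sum_{\xi\ne0,-1}\ \iint_{(\A^\times)^2}|f(g_\xi(y,t)h)|\,|t|^{\Re z}\,d^\times y\,d^\times t .
\end{equation}
At every place, any matrix $\mat abcd$ representing $g_\xi(y,t)$ satisfies
\begin{equation}\label{inv}
bc=\xi\cdot\det,\qquad ad=(1+\xi)\cdot\det,\qquad t=c/d,\qquad yt=\det/d^2 .
\end{equation}

\emph{Finite places.} Put $\fe=\fb\ff^2\fm^2$. If $f_v(gh_v)\ne0$, then $g$ has an integral representative
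whose determinant has valuation $\ord_v(\fe)$. This is clear from the supports of $T_m$ and $p_n$ and
the definition of $h$. For such a representative, \eqref{inv} shows that $c$ divides $\xi\fe$, that $d$
divides $(1+\xi)\fe$, and that the valuations of $c$ and $d$ determine those of $y$ and $t$. In
particular $\xi\in\fb^{-1}\ff^{-2}\fo_v$ for $v\notin S(\fm)$. Together with Lemma \ref{proj}(3), this gives
\[
|f_\fin(g_\xi(y,t)h)|\le\Lambda(\xi):=6^{\#S(\fm)}\nr(\fb)^{-1/2}
\sum_{\fm'\mid\fm}\nr(\fm')\,\delta(\xi\in\fm'\fb^{-1}\ff^{-2}).
\]
By the divisor bound, the finite part of the integral in \eqref{orb} is thus at most
\begin{equation}\label{finite}
\Lambda(\xi)\sum_{\fc\mid\xi\fe}\ \sum_{\fd\mid(1+\xi)\fe}\nr(\fc\fd)^{\rho}
\ll\Lambda(\xi)\,\nr(\fe)^{4\rho}\,|\nr(\xi(1+\xi))|^{2\rho}.
\end{equation}

\emph{Real places.} On the support we may take $\det=1$. Since $l_v\ge4$,
\[
|f_v(g)|\ll(2+a^2+b^2+c^2+d^2)^{-2}\le(1+b^2+c^2)^{-1}(1+a^2+d^2)^{-1}.
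\]
Use $|c|$ and $|d|$ as variables; by \eqref{inv}, this is a linear change in the logarithms. The local
integral is then $O(k(\xi)k(1+\xi))$, where
\[
k(x)=\int_0^\infty\frac{u^\rho+u^{-\rho}}{1+u^2+x^2u^{-2}}\,\frac{du}u .
\]
The denominator is at least $(1+u^2)^{1-\rho}(|x|/u)^{2\rho}$, so $k(x)\ll|x|^{-2\rho}$. For $|x|\ge1$, the
substitution $u\mapsto|x|^{1/2}u$ gives $k(x)\ll|x|^{-1+\rho/2}$. As $\rho\le1/10$, these two bounds yield
$k(x)\ll|x|^{-2\rho}(1+|x|)^{-3/4}$. So the archimedean part of the integral is
\begin{equation}\label{infinite}
\ll|\nr(\xi(1+\xi))|^{-2\rho}\prod_{v\in\Sigma_\infty}(1+|\xi|_v)^{-3/2}.
\end{equation}

The powers of $|\nr(\xi(1+\xi))|$ in \eqref{finite} and \eqref{infinite} cancel. By Lemma \ref{lattice}
below, \eqref{orb} is
\[
\ll6^{\#S(\fm)}\nr(\fe)^{4\rho}\nr(\fb)^{-1/2}\sum_{\fm'\mid\fm}\nr(\fm')\,\frac{\nr(\fb\ff^2)}{\nr(\fm')}
\ll\nr(\fb)^{1/2}\nr(\fb\fm)^{9\rho}.
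\]
This proves the proposition. \qed

\section{Appendix: a sum over a fractional ideal}

\begin{lem}\label{lattice}
For every fractional ideal $\fc$ of $F$,
\[
\sum_{\xi\in\fc-\{0\}}\ \prod_{v\in\Sigma_\infty}(1+|\xi|_v)^{-3/2}\ll\nr(\fc)^{-1}.
\]
\end{lem}

\begin{proof}
Consider a box $\prod_v[-T_v,T_v]$ of volume $V\nr(\fc)$. Every non-zero $\xi\in\fc$ has
$|\nr(\xi)|\ge\nr(\fc)$, so the box contains no such $\xi$ if $V<1$. If $V\ge1$, cut the box along one
coordinate into $\lfloor V\rfloor+1$ equal slices. The difference of two points in one slice has norm less
than $\nr(\fc)$ in absolute value, so each slice contains at most one point of $\fc$. In both cases the box
contains at most $2V$ non-zero points of $\fc$.

Consequently, the $\xi$ with $2^{j_v}\le1+|\xi|_v<2^{j_v+1}$ for all $v$ contribute
$O(\nr(\fc)^{-1}\prod_v2^{-j_v/2})$. Summing over all $j_v\ge0$ proves the lemma.
\end{proof}

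\end{document}
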